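\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,a4}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}_{\eps}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cS}{{\cal S}}
\newcommand{\TE}{T_{\rm E}}
\newcommand{\Pc}{\Psi^{\rm comp}}
\def\ha{\frac{1}{2}}
\def\pa{\partial}
\def\OPD{${\rm \Psi}$DO}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]
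\newenvironment{demo}{\par\noindent{\it Proof.-- }}{\hfill$\square$\par\medskip}

\begin{document}

\title{Passive imaging with weak attenuation:\\
almost everywhere retrieval and the dimension of the exceptional set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In passive imaging, the Green's function between two stations is read off from the correlation of the noise which they record. Colin de Verdi\`ere justified this in the semiclassical limit. His theorem holds in mean square for any attenuation rate $k>0$, and at fixed stations if $k>2d\Lambda$, where $d$ is the dimension and $\Lambda$ the Liapounov exponent of the rays. We study fixed stations when the attenuation is weak. We prove that the Green's function is retrieved at almost every station as soon as $k>\Lambda/4$, whatever the dimension. Outside the caustic, the exceptional stations form a set of Hausdorff dimension at most $d+1-4k/\Lambda$. The constant $1/4$ is optimal for every $d\geq2$. The bound on the dimension is optimal for $d\geq 3$ and $1/4\leq k/\Lambda<d/4$.
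\end{abstract}

\section*{Introduction}

A seismometer never stops recording. If the noise recorded at two stations $A$ and $B$ is correlated with a time lag $\tau$, the result $C_{A,B}(\tau)$ shows the waves which a source placed at $B$ would have sent to $A$ (see \cite{CP}). This is the principle of passive imaging. Mathematical explanations were given by Bardos, Garnier and Papanicolaou \cite{BGP} and, for sources which are neither homogeneous nor isotropic, by Colin de Verdi\`ere \cite{CdV}.

In the model of \cite{CdV}, waves of small wavelength $\eps$ travel on a compact manifold $X$ of dimension $d$. They are attenuated at a rate at least $k$, while nearby rays separate at a rate at most $\Lambda$. The main result, \cite[Theorem 4.2]{CdV}, expresses the correlation as the propagator composed with an explicit pseudodifferential operator (\OPD). The remainder is small in $L^2(X\times X)$ for every $k>0$. It is small at a given pair of non conjugate stations if $k>2d\Lambda$. In that case the correlation is a weighted sum over the rays from $B$ to $A$, which we will call the {\it ray formula}. This formula is discussed in \cite{CdV2}, where pointwise convergence is again tied to a comparison of the two rates. More recent forms of the long time Egorov Theorem \cite{GB,GZ} give norm estimates for each fixed $\eps$. Turning such an estimate into a bound at a given pair of points costs a power of $\eps$ which grows with $d$.

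An $L^2$ estimate says that few stations are bad at each wavelength. However, the bad set may move when the wavelength varies, whereas the stations do not. The statement one would like to have is that, {\it for every $k>0$, the ray formula holds as $\eps\to0$ for almost every choice of the stations}. We will see that this is false, and we will find what replaces it. The answer depends on the ratio
\[ \sigma=2k/\Lambda~. \]
\begin{itemize}
\item If $\sigma>\ha$, the ray formula holds for all $B$ and $\tau$ and almost all $A$. The non conjugate points $A$ where it fails form a set of dimension at most $d+1-2\sigma$.
\item If $\sigma<\ha$ and $d\geq2$, it can fail on a set of positive measure. The correlation then shows a large spurious arrival at a time when no ray joins the stations.
\item If $d\geq3$ and $\ha\leq\sigma<d/2$, the bound $d+1-2\sigma$ cannot be lowered.
\item If a relative error $o(\eps^\beta)$ is required, with $\beta\leq\ha$, the same three statements hold with $\sigma-\beta$ in place of $\sigma$.
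\end{itemize}
For non dispersive waves, we also prove an almost everywhere estimate valid for every $k>0$.

Here is the picture behind the proofs. The noise emitted a time $t$ ago has energy at most $e^{-2kt}$, and it is correlated over distances up to $\eps e^{\Lambda t}$. Its contribution to the amplitude of an arrival therefore varies at a rate at most $e^{\Lambda t}$, both in $A$ and in $\log\eps$. So the amplitude has almost $\sigma$ derivatives in $L^2$, and half a derivative is the price of a supremum over $\eps$. Conversely, a horseshoe can concentrate the old noise on a thin layer, at a distance of order $\eps e^{\Lambda t}$ from $B$. This layer sweeps across an open set of stations as $\eps$ varies.

The numbers $\ha$ and $d+1-2\sigma$ are familiar from Carleson's problem on the Schr\"odinger equation with Sobolev data, where they are due to Sj\"olin \cite{Sj}, Vega \cite{Ve} and Sj\"ogren and Sj\"olin \cite{SS}. We borrow from that subject the use of maximal estimates for fractal measures \cite{BBCR} and the idea of a sweeping set \cite{RVV,EP}. The symmetric splitting of the time in Section \ref{ss:comm} is taken from Anantharaman and Nonnenmacher \cite{AN}. Transfer operators like the one of Section \ref{ss:horse} were studied semiclassically by Faure \cite{Fa}.

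\vskip0.4cm
\centerline{\bf Contents}
\begin{itemize}
\item Section \ref{sec:main} describes the model and states the two main theorems.
\item In Section \ref{sec:cov}, we estimate the propagated covariance of the source, and its derivative in $\eps$, for all times.
\item Section \ref{sec:max} contains the proof of the maximal estimate and the case of non dispersive waves.
\item In Section \ref{sec:ex}, we build the examples which prove optimality.
\item Appendix A is about \OPD's and Appendix B about polynomials.
\end{itemize}

The following problems are not settled here:
\begin{itemize}
\item Almost everywhere convergence when $\sigma$ is exactly $\ha$.
\item The exact dimension of the exceptional set for $d=2$, and the best estimates for $\beta>\ha$.
\item The threshold for the smaller class of operators $-\eps^2\Delta+V$. Our positive results apply to them, but our examples are pseudodifferential.
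\end{itemize}

\section{The model and the main results}\label{sec:main}
{\small\it We recall the setting of \cite{CdV}, define the error in the ray formula and state the results. The notation for \OPD's is collected in Appendix A.}

\subsection{Semiclassical assumptions}\label{ss:ass}

Let $X$ be a compact manifold of dimension $d$, without boundary, with a smooth density and an auxiliary Riemannian distance. The field is the causal solution of
\[ u_t+\frac{i}{\eps}\hat Hu={\bf f}~. \]
\begin{itemize}
\item {\bf The Hamiltonian} $\hat H$ is a classical \OPD\ of positive degree, with symbol $H_0+\eps H_1+\cdots$. The function $H_0$ is real, elliptic and bounded below, and $h_1:=\Im H_1\leq-k<0$. Since the quantisation on a manifold is not canonical, we allow terms of order $\eps^2$ and beyond; the examples of Section \ref{sec:ex} use them.
\item {\bf The propagator} $\Omega(t)=\exp(-it\hat H/\eps)$ satisfies $\|\Omega(t)\|\leq e^{-k't}$ for $t\geq0$, for every $k'<k$ and $\eps$ small. This is \cite[Lemma 4.1]{CdV}, and we count it among the assumptions.
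\item {\bf The source} is ${\bf f}=\Op(l){\bf w}$, where ${\bf w}$ is a white noise on $X\times\R$. The Fourier transform of $l(x,\xi,\omega)$ in $\omega$ is smooth and compactly supported. Its support in $(x,\xi)$ lies in $\Sigma:=H_0^{-1}(I)$, where $I$ is a compact interval.
\item {\bf A Liapounov exponent} for $I$ is any $\Lambda>0$ such that the Hamiltonian flow $\Phi_t$ of $H_0$ satisfies $\|d\Phi_t\|\leq Ce^{\Lambda|t|}$ on $\Sigma$. We fix one and put
\[ \TE=|\log\eps|/\Lambda~,\qquad \sigma=2k/\Lambda~. \]
\end{itemize}

Let $K_{\bf f}(u)$ be the covariance of the source at time lag $u$, and write $[T]$ for the Schwartz kernel of an operator $T$. By \cite[Theorem 1.1]{CdV}, for $\tau>0$ and $\eps$ small,
\begin{equation}\label{eq:corr}
C_{A,B}(\tau)=[\Omega(\tau)\Pi](A,B)~,\qquad \Pi=\int_0^\infty\cL(t)\,dt~,\qquad \cL(t)=\Omega(t)\cL\,\Omega(t)^\star~,
\end{equation}
where $\cL=\int\Omega(-u)K_{\bf f}(u)\,du$. By \cite[Appendix A]{CdV}, $\cL$ is a classical \OPD\ with microsupport in $\Sigma$ and principal symbol $\ell(x,\xi)=|l|^2(x,\xi,-H_0(x,\xi))$.

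\subsection{The ray formula}

The classical analogues of $\cL(t)$ and $\Pi$ are
\[ \ell_t(z)=\exp\Big(2\int_{-t}^0h_1(\Phi_s(z))\,ds\Big)\,\ell(\Phi_{-t}(z))~,\qquad \pi(z)=\int_0^\infty\ell_t(z)\,dt~. \]
The function $\pi$ is continuous and supported in $\Sigma$.

Fix $B\in X$ and $\tau>0$. As in \cite{CdV}, the triple $(A,B,\tau)$ is called {\it generic} if $A$ and $B$ are not conjugate along any ray of $\Sigma$ going from $B$ to $A$ in time $\tau$. The set $X_{B,\tau}$ of such points $A$ is open, and it has full measure by Sard's theorem. For $A\in X_{B,\tau}$ there are finitely many such rays $\gamma$. We denote by $(B,\xi_\gamma)$ the initial point of $\gamma$ and by
\[ P_\gamma=\eps^{-d/2}c_\gamma(A,B)\,e^{iS_\gamma(A,B)/\eps} \]
the leading term of its contribution to the Green's function $[\Omega(\tau)](A,B)$.

\begin{defi}
The {\rm normalised error} at $A\in X_{B,\tau}$ is
\[ R_\eps(A)=\eps^{d/2}\,\Big|C_{A,B}(\tau)-\sum_\gamma\pi(B,\xi_\gamma)P_\gamma\Big|~. \]
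For $\beta\in\R$, the {\rm exceptional set} is
\[ E_\beta(B,\tau)=\big\{A\in X_{B,\tau}~\big|~\limsup_{\eps\to0}\eps^{-\beta}R_\eps(A)>0\big\}~. \]
\end{defi}
Thus $E_0(B,\tau)$ is the set of generic stations at which the ray formula fails.

\subsection{Main results}

\begin{theo}\label{theo:upper}
Under the assumptions of Section \ref{ss:ass}, with any $k>0$, fix $B$, $\tau>0$ and $\beta<1$, and put
\[ \alpha_0=d-2\sigma+\max(1+2\beta,\,4\beta)~. \]
\begin{enumerate}
\item {\bf [Maximal estimate]} Let $\alpha\in[0,d]$ with $\alpha>\alpha_0$, and let $X_0\subset X_{B,\tau}$ be compact. There are $C$ and $\eps_0>0$ such that
\[ \Big\|\sup_{0<\eps\leq\eps_0}\eps^{-\beta}R_\eps\Big\|_{L^2(\mu)}\leq C \]
for every positive measure $\mu$ on $X_0$ which gives mass at most $r^\alpha$ to each ball of radius $r$.
\item {\bf [Exceptional set]} The Hausdorff dimension of $E_\beta(B,\tau)$ is at most $\alpha_0$. If $\alpha_0<0$, this means that the set is empty.
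\end{enumerate}
\end{theo}

For $\beta\leq\ha$ we have $\alpha_0=d+1-2(\sigma-\beta)$. Taking $\alpha=d$, we get:

\begin{coro}\label{coro:ae}
For all $B$ and $\tau$ and almost every $A$, we have $R_\eps(A)=O(\eps^\beta)$ for every
\[ \beta<\min\Big(\sigma-\ha,~\frac\sigma2,~1\Big)~. \]
In particular, the ray formula holds almost everywhere if $k>\Lambda/4$.
\end{coro}

\begin{rem}
If $k>2d\Lambda$, then $\alpha_0<0$ for all $\beta<1$, and $\mu$ may be any Dirac mass in $X_0$. The exponent $(k-2d\Lambda)/(k+\Lambda)$ of \cite[Theorem 4.2]{CdV} is thus replaced by $1$. By Section \ref{ss:short}, one may also use in Theorem \ref{theo:upper} the main term of \cite{CdV}, the kernel of $\Omega(\tau)\Op(\int_0^{\nu\TE}\ell_t\,dt)$, with $\nu<\ha$ close to $\ha$.
\end{rem}

The second theorem shows that these bounds are the right ones.

\begin{theo}\label{theo:lower}
Let $\sigma>0$ and $\beta\leq\ha$. In each of the two cases below, there is a model on the torus $\T^d$ which satisfies the assumptions of Section \ref{ss:ass} with $2k/\Lambda=\sigma$ and has the stated property.
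\begin{enumerate}
\item If $d\geq2$ and $\sigma-\beta<\ha$: we have $\limsup_{\eps\to0}\eps^{-\beta}R_\eps(A)=+\infty$ on a set of generic triples $(A,B,\tau)$ of positive Lebesgue measure.
\item If $d\geq3$, $\ha\leq\sigma-\beta<d/2$ and $\alpha<d+1-2(\sigma-\beta)$: we have $\dim E_\beta(B,\tau)\geq\alpha$ for a set of pairs $(B,\tau)$ of positive measure.
\end{enumerate}
\end{theo}
In particular, for $d\geq2$, the exponent in Corollary \ref{coro:ae} is optimal in the whole range $0<\sigma\leq1$.

\section{The propagated covariance}\label{sec:cov}
{\small\it After the time $\TE/2$, the operator $\cL(t)$ leaves the usual classes of \OPD's. We show that its commutators and its derivative in $\eps$ remain under control for all times.}

\subsection{Preparations}\label{ss:prep}

The inequality $\alpha>\alpha_0$ is strict, so we may lower $k$ and raise $\Lambda$ a little. We then have $h_1\leq-k_0$ for some $k_0>k$. Moreover, some $\Lambda'<\Lambda$ is a Liapounov exponent for a compact interval $I'$ whose interior contains $I$. Indeed, a strict bound $\|d\Phi_{\pm t_1}\|<e^{\Lambda't_1}$ on $\Sigma$ persists on nearby energy levels, and it can be iterated. We take $I'$ so close to $I$ that the points of $X_0$ are still generic for $I'$. Let $\Sigma'$ be the preimage under $H_0$ of the interior of $I'$.

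Fix a self-adjoint $\cX\in\Pc$ with microsupport in $\Sigma'$, microlocally equal to $1$ near $\Sigma$. Write $\hat H=\hat P+i\eps\hat h$ with $\hat P$ and $\hat h$ self-adjoint, and replace $\hat h$ by $-k_0+\cX(\hat h+k_0)\cX$. Using Borel's lemma, modify $\hat P$, $\hat h$, $\cX$ and $\cL$ by negligible operators so that their symbols are smooth in $\eps\in[0,1]$. By Lemma \ref{lemm:loc}, these changes alter $\Omega(\tau)\Pi$ by a negligible operator. G{\aa}rding's inequality now gives $\hat h\leq-k$ for $\eps$ small.

We will use the notation
\[ \cD=\eps\frac{\pa}{\pa\eps}~,\qquad \rho=\min\big(e^{\Lambda t},\eps^{-1}\big)~. \]
If $Q$ has a symbol which is smooth in $\eps$, with principal part $q$, then $\cD Q$ is a \OPD\ with principal symbol $\xi\cdot\pa_\xi q$. We write $F\lessapprox G$ if, for every $\eta>0$,
\[ F\leq C_\eta\,(e^t/\eps)^\eta\,G\qquad\mbox{for all $t\geq0$ and all small $\eps$.} \]

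\subsection{Commutators}\label{ss:comm}

\begin{lemm}\label{lemm:comm}
If $Q_1,\dots,Q_N$ are classical \OPD's, then
\[ \|\ad_{Q_1}\cdots\ad_{Q_N}\cL(t)\|\lessapprox(\eps\rho)^Ne^{-2kt}~. \]
\end{lemm}

\begin{demo}
By Lemma \ref{lemm:loc} we may assume that $Q_j\in\Pc$. Put $U(t)=\exp(-it\hat P/\eps)$ and $T^t=U(t)TU(-t)$. We first show that, if $Q\in\Pc$ has microsupport in $\Sigma'$,
\begin{equation}\label{eq:unit}
\|\ad_{Q_1}\cdots\ad_{Q_N}Q^t\|\lessapprox(\eps\rho)^N~.
\end{equation}
The functions of $\hat P$ commute with $U(t)$, so $Q^t$ is microlocalised in a fixed compact subset of $\Sigma'$, uniformly in $t$. Up to $O(\eps^\infty)$, we may thus assume that the $Q_j$ have their microsupports in $\Sigma'$. Conjugation by $U(-t/2)$ turns the commutator into
\[ \ad_{Q_1^{-t/2}}\cdots\ad_{Q_N^{-t/2}}Q^{t/2}~. \]
If $t\leq2\nu\TE$ with $\nu<\ha$, all these operators are bounded in $\Psi_\nu$ by Theorem \ref{theo:egorov}, so the norm is $O(\eps^{N(1-2\nu)})$. It is also $O(1)$ for every $t$. Letting $\nu$ run through a sufficiently fine finite subset of $]0,\ha[$, we get (\ref{eq:unit}).

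Now put $W(t)=\Omega(t)U(-t)$, so that
\[ W'=W\hat h^t~,\qquad \cL(t)=W(t)\,\cL^t\,W(t)^\star~. \]
Since $\hat h^t\leq-k$, the evolution defined by this equation from time $s$ to time $t$ has norm at most $e^{-k(t-s)}$. For $J\subset\{1,\dots,N\}$, let $\ad_J$ be the corresponding iterated commutator. If $J\neq\emptyset$, then $\ad_JW(0)=0$ and
\[ (\ad_JW)'=(\ad_JW)\hat h^t+\sum_{J'\subsetneq J}(\ad_{J'}W)(\ad_{J\setminus J'}\hat h^t)~. \]
We apply (\ref{eq:unit}) to $\hat h+k_0$. Duhamel's formula and induction on $|J|$ give $\|\ad_JW(t)\|\lessapprox(\eps\rho)^{|J|}e^{-kt}$. The Lemma follows from Leibniz's rule and (\ref{eq:unit}) applied to $\cL$.
\end{demo}

A combination of simple commutators is smaller when its classical counterpart vanishes.

\begin{lemm}\label{lemm:cancel}
Let $Q_j,Q'_j$ be finitely many classical \OPD's whose principal symbols satisfy $\sum_jq_j\,dq'_j=0$. Then
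\[ \Big\|\sum_jQ_j\,[Q'_j,\cL(t)]\Big\|\lessapprox(\eps+\eps^2\rho^2)\,e^{-2kt}~. \]
\end{lemm}

\begin{demo}
For a bounded operator $T$ and $b,b'\in C_o^\infty(T^\star X)$, put $(b\otimes b')\cdot T=\Op(b)\,T\Op(b')$. Expansion in Fourier series in charts extends this to all $\Theta\in C_o^\infty(T^\star X\times T^\star X)$, with $\|\Theta\cdot T\|\leq C_\Theta\|T\|$. For $g\in C_o^\infty(T^\star X)$ put $g^\Delta(z,z')=g(z)-g(z')$. The composition formula, applied to each term of the series, gives
\begin{equation}\label{eq:bimod}
(g^\Delta\Theta)\cdot T=\Theta\cdot[\Op(g),T]+O(\eps\|T\|)~.
\end{equation}

Let $\chi\in C_o^\infty(T^\star X)$ be equal to $1$ near $\Sigma$. The operator of the Lemma is $\Theta\cdot\cL(t)+O(\eps e^{-2kt})$, with
\[ \Theta(z,z')=\chi(z)\chi(z')\sum_jq_j(z)\big(q'_j(z)-q'_j(z')\big)~. \]
By the hypothesis, $\Theta$ vanishes to second order on the diagonal. Choose $g_1,\dots,g_p\in C_o^\infty(T^\star X)$ which embed a neighbourhood of the support of $\chi$ in $\R^p$. Taylor's formula and a partition of unity give $\Theta=\sum_{i,j}g_i^\Delta g_j^\Delta\Theta_{ij}$ with $\Theta_{ij}\in C_o^\infty$. We apply (\ref{eq:bimod}) twice, and then Lemma \ref{lemm:comm} with $N=2$.
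\end{demo}

\subsection{Dependence on the wavelength}

Choose an embedding $(f_j)$ of $X$ in a Euclidean space with $f_j(B)=0$. Choose vector fields $V_j$ such that $\sum_jdf_j(V)\,V_j=V$ for every tangent vector $V$, and put $Y=\sum_jf_jV_j$. Then
\begin{equation}\label{eq:euler}
Y\phi-\phi\ \mbox{ vanishes to second order at $B$ whenever $\phi(B)=0$.}
\end{equation}
We introduce the functions
\[ v=\eps^{d/2}\cX\delta_B~,\qquad u_t=\cL(t)v~. \]
The form of the kernel of $\cX$ shows that, in $L^2(X)$, $\|f_j^Nv\|=O(\eps^N)$ and $\|\cD v\|=O(1)$.

\begin{prop}\label{prop:u}
For every $N\geq0$,
\begin{eqnarray}
\|{\rm dist}(\cdot,B)^Nu_t\|&\lessapprox&(\eps\rho)^Ne^{-2kt}~,\label{eq:u1}\\
\|(\cD+Y)u_t\|&\lessapprox&(1+\eps\rho^2)\,e^{-2kt}~.\label{eq:u2}
\end{eqnarray}
\end{prop}

\begin{demo}
The first bound follows from Lemma \ref{lemm:comm} and the identity
\[ f_j^N\cL(t)=\sum_{p=0}^N\binom Np\big(\ad_{f_j}^p\cL(t)\big)f_j^{N-p}~. \]

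For the second one, put $Q_j=\frac\eps iV_j$. The principal symbols satisfy $\sum_jq_j\,df_j=\xi\,dx$. On operators depending on $\eps$, we define
\[ \cZ T=\cD T+\sum_jV_j[f_j,T]~,\qquad \dot T=\frac i\eps[\hat P,T]~,\qquad {\cal H}T=\dot T-\hat hT-T\hat h~. \]
We have $\pa_t\cL(t)=-{\cal H}\cL(t)$, and hence
\begin{equation}\label{eq:Z}
\pa_t\,\cZ\cL(t)=-{\cal H}\cZ\cL(t)-[\cZ,{\cal H}]\cL(t)~.
\end{equation}
Let $\hat G=\cD\hat P-\hat P$, whose principal symbol is $G=\xi\cdot\pa_\xi H_0-H_0$. A direct computation gives
\begin{eqnarray*}
[\cZ,{\cal H}]T&=&\frac i\eps\Big([\hat G,T]-\sum_j\dot Q_j[f_j,T]-\sum_jQ_j[\dot f_j,T]\Big)\\
&&{}-(\cD\hat h)T-T(\cD\hat h)-\sum_j\Big(V_j[f_j,\hat h]T+[V_j,\hat h][f_j,T]+V_jT[f_j,\hat h]\Big)~.
\end{eqnarray*}
For $T=\cL(t)$ the second line is $O(e^{-2kt})$, because $\|V_j\cL(t)\|=O(\eps^{-1}e^{-2kt})$. The one-form associated with the first line is $dG$ minus the Lie derivative of $\xi\,dx$ along the Hamiltonian field of $H_0$. It vanishes by Cartan's formula. So Lemma \ref{lemm:cancel} gives
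\[ \|[\cZ,{\cal H}]\cL(t)\|\lessapprox(1+\eps\rho^2)\,e^{-2kt}~. \]
We have $\|\cZ\cL\|=O(1)$, and $e^{-t{\cal H}}$ has norm at most $e^{-2kt}$. By (\ref{eq:Z}) and Duhamel's formula, the same bound holds for $\cZ\cL(t)$. Finally, since $\sum_jV_j(f_j)=d$,
\[ (\cD+Y+d)u_t=(\cZ\cL(t))v+\cL(t)\cD v+\sum_jV_j\cL(t)f_jv~, \]
and the last two terms are $O(e^{-2kt})$.
\end{demo}

\section{The maximal estimate}\label{sec:max}
{\small\it We prove Theorem \ref{theo:upper}. The recent noise produces the ray formula. The old noise is estimated in $L^2(\mu)$, for all the wavelengths of an octave at once.}

\medskip
We may assume that $X_0$ lies in a small chart. Let $\varphi$ be a cutoff equal to $1$ on $X_0$ and supported near it. For $x$ in the support of $\varphi$ and $y$ near $B$, the WKB expansion of the Green's function (see \cite[Appendix B]{CdV}) reads
\begin{equation}\label{eq:wkb}
[\Omega(\tau)\cX](x,y)=\eps^{-d/2}\sum_\gamma e^{iS_\gamma(x,y)/\eps}a_\gamma(x,y,\eps)+O(\eps^\infty)~.
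\end{equation}
The sum is finite, $\det\pa_x\pa_yS_\gamma\neq0$, and the $a_\gamma$ are smooth up to $\eps=0$. By (\ref{eq:corr}) and Lemma \ref{lemm:loc},
\[ \eps^{d/2}C_{A,B}(\tau)=\int_0^\infty\big(\Omega(\tau)\cX u_t\big)(A)\,dt+O(\eps^\infty)~. \]
We cut this integral at $\nu\TE$, where $\nu<\ha$ will be close to $\ha$.

\subsection{Short times}\label{ss:short}

Let $\nu'\leq\nu$, and let $b$ be bounded in $S_{\nu'}$ and supported in $\Sigma$. We use (\ref{eq:wkb}) and stationary phase in $(y,\xi)$, with the phase $S_\gamma(A,y)+(y-B)\cdot\xi$. We get, uniformly for $A\in X_0$,
\[ [\Omega(\tau)\Op(b)](A,B)=\sum_\gamma b(B,\xi_\gamma)P_\gamma+O(\eps^{1-2\nu'-d/2})~. \]
We combine this with Theorem \ref{theo:egorov}, applied to $\hat H+i\eps k$, and let $\nu'$ run through a fine finite set. For $t\leq\nu\TE$, this gives
\[ \Big|\big(\Omega(\tau)\cX u_t\big)(A)-\eps^{d/2}\sum_\gamma\ell_t(B,\xi_\gamma)P_\gamma\Big|\lessapprox\eps\,e^{2\Lambda t-2kt}~. \]
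The integral of $\ell_t$ over $t\geq\nu\TE$ is $O(\eps^{\nu\sigma})$. Hence, for every $\beta'<\min(1,\nu\sigma)$,
\begin{equation}\label{eq:short}
R_\eps(A)\leq C\eps^{\beta'}+\int_{\nu\TE}^\infty\big|\Omega(\tau)\cX u_t\big|(A)\,dt~.
\end{equation}

\subsection{Long times}

\begin{prop}\label{prop:max}
With $\rho$ and $\lessapprox$ referring to the value $\eps_1$ of the parameter,
\begin{equation}\label{eq:max}
\Big\|\sup_{\eps_1/2\leq\eps\leq\eps_1}|\Omega(\tau)\cX u_t|\,\Big\|_{L^2(\mu)}\lessapprox\rho^{(d-\alpha)/2}\,(1+\eps_1\rho^2)^{1/2}\,e^{-2kt}~.
\end{equation}
\end{prop}

\begin{demo}
Let $\psi$ be a cutoff with small support, equal to $1$ near $B$. Put $\phi_\gamma(x,y)=S_\gamma(x,y)-S_\gamma(x,B)$ and
\begin{eqnarray*}
F_\gamma(x)&=&\varphi(x)\,\eps^{-d/2}\int e^{i\phi_\gamma(x,y)/\eps}a_\gamma(x,y,\eps)\psi(y)u_t(y)\,dy~,\\
F_{\rm far}&=&\varphi\,\Omega(\tau)\cX(1-\psi)u_t~.
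\end{eqnarray*}
On $X_0$ we have $|\Omega(\tau)\cX u_t|\leq\sum_\gamma|F_\gamma|+|F_{\rm far}|+O(\eps^\infty e^{-2kt})$. We claim that each of these functions $F$ satisfies, for every multi-index $p$,
\begin{equation}\label{eq:F}
\|\pa_x^pF\|_{L^2}\lessapprox\rho^{|p|}e^{-2kt}~,\qquad \|\cD F\|_{L^2}\lessapprox(1+\eps\rho^2)\,e^{-2kt}~.
\end{equation}

{\it The terms $F_\gamma$.} By H\"ormander's theorem \cite{Ho}, a kernel $\eps^{-d/2}e^{i\phi/\eps}a$, with $a\in C_o^\infty$ and $\det\pa_x\pa_y\phi\neq0$, defines an operator which is bounded on $L^2$ uniformly in $\eps$. All the $x$-derivatives of $\phi_\gamma$ vanish at $y=B$. So $\pa_x^pF_\gamma$ is a sum of such operators applied to $((y-B)/\eps)^{p'}u_t$ with $|p'|\leq|p|$, and (\ref{eq:u1}) gives the first bound.

In $\cD F_\gamma$, write $\cD u_t=(\cD+Y)u_t-Yu_t$ and integrate the last term by parts. The terms in which the exponential is differentiated combine into the factor $\frac i\eps(Y\phi_\gamma-\phi_\gamma)$, where $Y$ acts in $y$. By (\ref{eq:euler}), this factor is a combination of the functions $\eps^{-1}(y-B)^{p'}$, $|p'|=2$, with smooth coefficients. The second bound follows from (\ref{eq:u1}) and (\ref{eq:u2}).

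{\it The term $F_{\rm far}$.} The operator $\pa_x^p\varphi\,\Omega(\tau)\cX$ has norm $O(\eps^{-|p|})$. The operators $\cD(\Omega(\tau)\cX)$ and $\cX(1-\psi)Y$ have norm $O(\eps^{-1})$. They are applied to the part of $u_t$ away from $B$, whose norm is $\lessapprox(\eps\rho)^Ne^{-2kt}$ for every $N$. We take $N=|p|$ for the first bound. For the second we take $N=2$ and use (\ref{eq:u2}) as before. This proves (\ref{eq:F}).

{\it The supremum.} Suppose that the Fourier transform of $g$ is supported in the ball of radius $r$. Then $g=g*\omega_r$, where $\omega_r=r^d\omega(r\,\cdot)$ and $\omega$ is a fixed Schwartz function. Since $|\omega_r|*\mu\leq Cr^{d-\alpha}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:trace}
\|g\|_{L^2(\mu)}^2\leq Cr^{d-\alpha}\|g\|_{L^2}^2~.
\end{equation}
Take a Littlewood--Paley decomposition $F=\sum_{j\geq0}F^j$, the same for all $\eps\in[\eps_1/2,\eps_1]$. Here $F^0$ has frequencies $O(\rho)$, and $F^j$ has frequencies of size $2^j\rho$ for $j\geq1$. By (\ref{eq:F}),
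\[ \|F^j\|\lessapprox2^{-j(d+1)}e^{-2kt}~,\qquad\|\cD F^j\|\lessapprox(1+\eps_1\rho^2)\,e^{-2kt}~. \]
At each point $x$,
\[ \sup_\eps|F^j|^2\leq C\int_{\eps_1/2}^{\eps_1}\big(|F^j|^2+|F^j|\,|\cD F^j|\big)\frac{d\eps}\eps~. \]
We integrate against $\mu$ and use (\ref{eq:trace}):
\[ \big\|\sup_\eps|F^j|\,\big\|^2_{L^2(\mu)}\lessapprox(2^j\rho)^{d-\alpha}\,2^{-j(d+1)}\,(1+\eps_1\rho^2)\,e^{-4kt}~. \]
Summing the square roots over $j$ gives (\ref{eq:max}).
\end{demo}

\subsection{End of the proof of Theorem \ref{theo:upper}}

Put $c=d-\alpha$. The condition $\alpha>\alpha_0$ means that
\[ \beta<\frac\sigma2-\frac c4\qquad\mbox{and}\qquad\beta<\sigma-\frac{c+1}2~. \]
The right-hand side of (\ref{eq:max}) is comparable to a piecewise exponential function of $t$. It has breaks at $\TE/2$ and $\TE$, and it decays like $e^{-2kt}$ afterwards. Up to an arbitrarily small power of $\eps_1$, the integral of (\ref{eq:max}) over $t\geq\nu\TE$ is therefore bounded by the sum of the values at $\nu\TE$, $\TE/2$ and $\TE$. This sum is of order
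\[ \eps_1^{\nu(\sigma-c/2)}+\eps_1^{\sigma/2-c/4}+\eps_1^{\sigma-(c+1)/2}~. \]
We take $\nu$ close to $\ha$ and use (\ref{eq:short}). For some $\beta'>\beta$, the supremum of $R_\eps$ over $[\eps_1/2,\eps_1]$ is then $O(\eps_1^{\beta'})$ in $L^2(\mu)$. Summing over $\eps_1=2^{-j}\eps_0$ proves the first assertion.

Each $R_\eps$ is continuous, so $E_\beta(B,\tau)$ is a Borel set. Suppose that its dimension exceeds some $\alpha>\max(\alpha_0,0)$. By Frostman's lemma \cite[Chapter 8]{Ma}, a compact subset of it carries a nonzero measure $\mu$ as in the Theorem. But the first assertion, with a slightly larger $\beta$, shows that $\mu(E_\beta(B,\tau))=0$, a contradiction. If $\alpha_0<0$, we argue in the same way with $\alpha=0$ and a Dirac mass. \hfill$\square$

\subsection{Non dispersive waves}

For acoustic waves, $H_0$ is homogeneous of degree $1$ in $\xi$. The Green's function is then concentrated on the wave fronts, where its size is $\eps^{-(d+1)/2}$. In this case the old noise is negligible along the whole recorded trace, however weak the attenuation.

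\begin{theo}
Assume that $\xi\cdot\pa_\xi H_0=H_0$ near $\Sigma$. Let $k>0$, $0<\nu<\ha$ and $\beta<\nu\sigma$, and let $\Pi_\nu$ be the \OPD\ $\int_0^{\nu\TE}\cL(t)\,dt$. For every $B$ and almost every $A$,
\[ \sup_{\tau\geq0}\big|[\Omega(\tau)(\Pi-\Pi_\nu)](A,B)\big|=O\big(\eps^{\beta-(d+1)/2}\big)~. \]
\end{theo}

\begin{demo}
We make the preparations of Section \ref{ss:prep}, without changing $\Lambda$. The symbol $G$ now vanishes near $\Sigma$, so $\cD(\hat H/\eps)$ is microlocally bounded there. We have $\Omega(\tau)u_t=\Omega(\tau+t)\cL\,\Omega(t)^\star v$, and $\eps\pa_\tau$ replaces $\cL$ by $-i\hat H\cL$. By Duhamel's formula and Lemma \ref{lemm:loc}, for $p,q\in\{0,1\}$ and $\eps\in[\eps_1/2,\eps_1]$,
\[ \|\cD^p(\eps_1\pa_\tau)^q\,\Omega(\tau)u_t\|\leq C(1+t+\tau)\,e^{-k\tau-2kt}~. \]
We apply the one-dimensional Sobolev inequality in $\log\eps$ and then in $\tau/\eps_1$. The supremum of $|\Omega(\tau)u_t|$ over $\eps$ and $\tau$ has norm $O(\eps_1^{-1/2}(1+t)e^{-2kt})$ in $L^2(X)$. It remains to integrate over $t\geq\nu\TE$ and to sum over the octaves.
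\end{demo}

\section{Spurious arrivals}\label{sec:ex}
{\small\it We prove Theorem \ref{theo:lower}. We first build a damped quantum map which contains a linear horseshoe, and then we suspend it. Rays which leave the horseshoe can come back, and we cannot compute their contribution. We avoid doing so: the correlation depends polynomially on three parameters in the attenuation, and one coefficient of the polynomial involves the horseshoe only.}

\subsection{A quantum horseshoe}\label{ss:horse}

Let $\T=\R/\Z$ and $n\in\{1,2\}$, and let $L$ be a large integer. The coordinates on $T^\star\T^n$ are $(y,\zeta)$. Functions supported near $y=0$ are also regarded as functions on $\R^n$. We denote by $\cF$ the unitary $\eps$-Fourier transform, with kernel $(2\pi\eps)^{-n/2}e^{-iy\cdot\zeta/\eps}$. The cutoffs chosen below take their values in $[0,1]$ and do not depend on $L$.

Let $\chi_\circ(y,\zeta)$ be supported in the open disc of radius $\ha$ of $\R^2$ and equal to $1$ on the disc of radius $\frac14$. Let $W\in C_o^\infty(]-1,1[)$ be equal to $\zeta^2/2$ for $|\zeta|\leq\ha$. Put
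\[ p_1=-\frac\pi4(y^2+\zeta^2)\chi_\circ~,\qquad p_2=L\,W(\zeta)~,\qquad p_3=\frac{y^2}{2L}\chi_\circ~. \]
If $n=2$, the same letters denote the sums of these functions over the two factors. We define the unitary operator
\[ \cV=e^{-i\Op(p_3)/\eps}\,e^{-i\Op(p_2)/\eps}\,e^{-i\Op(p_1)/\eps}~. \]

\begin{lemm}\label{lemm:T}
If $Q$ and $Q'$ have their microsupports in the box $|y_i|,|\zeta_i|<\frac18$, then $Q'\cV^\star Q\equiv Q'\cF^{-1}\cT\cF Q$, where
\[ \cT v(\zeta)=L^{-n/2}\sum_{j\in\Z^n}e^{-i|\zeta+j|^2/(2L\eps)}\;v\Big(\frac{\zeta+j}L\Big)~. \]
\end{lemm}

\begin{demo}
It is enough to take $n=1$. Each $p_j$ is quadratic near the trajectories which matter, so it may be replaced by that quadratic form. On the line, the Fresnel formula gives
\[ e^{iL\eps D^2/2}\big(e^{iy^2/(2L\eps)}u\big)(x)=e^{i\pi/4}L^{-1/2}e^{-ix^2/(2L\eps)}\,(\cF u)(-x/L)~. \]
On the circle, this function must be periodised in $x$. The remaining factor is $\exp(-\frac{i\pi}{4\eps}(y^2+\eps^2D^2))=e^{-i\pi/4}\cF$. We conclude by using $\cF^2u(\zeta)=u(-\zeta)$.
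\end{demo}

The canonical relation of $\cF^{-1}\cT\cF$ is
\begin{equation}\label{eq:rel}
(y,\zeta)\mapsto(\zeta+y/L,\ L\zeta-j)~,\qquad j\in\Z^n~.
\end{equation}

\subsection{The attenuation}

Let $J=[\frac1{50},\frac1{25}]$. We choose four cutoffs:
\begin{itemize}
\item $b$, supported in the interior of $J$ and equal to $1$ on an open interval $J_0$;
\item $\phi_1\in C_o^\infty(]-\frac1{20},\frac1{20}[)$, equal to $1$ on $[0,\frac1{25}]$;
\item $\phi_2\in C_o^\infty(]0,\frac1{20}[)$, equal to $1$ on $J$;
\item $\chi\in C_o^\infty(]-\frac18,\frac18[)$, equal to $1$ on $[-\frac1{10},\frac1{10}]$.
\end{itemize}
Given $0<a<1$, put $M=L^a$ and
\[ c(x)=\ha\,b(x)\big(1+\cos(\pi Mx^2)\big)~,\qquad c_j=c(j/L)~, \]
\[ g_1(\zeta)=\phi_1(L\zeta)~,\qquad g_2(\zeta)=\sum_{j\in\Z}\sqrt{c_j}\,\phi_2(L\zeta-j)~. \]
For $L$ large, $g_2$ is supported in $J$. If $n=2$, we use the tensor squares of $b$, $\chi$, $g_1$ and $g_2$.

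Let ${\mathbb B}\subset\C^3$ be the ball of radius $\frac14$ centred at $(1,0,0)$. For $\eta=(\eta_0,\eta_1,\eta_2)\in{\mathbb B}$, we define
\[ \hat g_i=\chi(y)\,g_i(\eps D)\,\chi(y)~,\qquad\hat g=\eta_0+\eta_1\hat g_1+\eta_2\hat g_2~, \]
\[ \cM=\hat g\,\cV~,\qquad\cB=\Op\big(\chi(y)b(\zeta)\big)^2~. \]
Note that $\|\hat g-1\|<\ha$. Let $\delta^\eps_y=\chi_*(\eps D)\delta_y$, where $\chi_*\in C_o^\infty(]-\frac32,\frac32[^n)$ is equal to $1$ near $[-1,1]^n$. Given $\sigma'>0$, the discrete analogue of the correlation is
\[ \cS_\eta(\eps)=\sum_{j\geq1}L^{-\sigma'j}\,\big\langle\cB\,\cM^{\star j}\delta^\eps_{y_B},\,\cM^{\star j}\delta^\eps_{y_A}\big\rangle~. \]
Scalar products are linear in the first argument.

\begin{prop}\label{prop:S}
Fix $\sigma'>0$, $0<a<1$ and $0<\theta<\frac18$. If $L$ is large enough, there is a self-similar Cantor set ${\cal C}\subset[0,1]$, of dimension greater than $a-\theta$, with the following property. Let $|y_B|\leq\frac1{40}$, $z\in[\frac1{80},\frac1{40}]$ and $\lambda\in{\cal C}$, and put
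\[ y_A=y_B+z\quad(n=1)~,\qquad y_A=y_B+(z,\lambda z)\quad(n=2)~. \]
Put $m'=\lceil\theta m\rceil$ and $\eps_m=z/(2\pi L^{m+m'})$. For every large integer $m$, the inequality
\begin{equation}\label{eq:S}
|\cS_\eta(\eps_m)|\geq\eps_m^{\,\sigma'-n+(n-1)a/2+4\theta}
\end{equation}
holds on a subset of ${\mathbb B}$ which has at least half of its volume.
\end{prop}

\begin{demo}
Write $\eps=\eps_m$. We first compute the coefficient of $|\eta_1|^{2m'}|\eta_2|^{2m}$ in $\cS_\eta$, regarded as a power series in $(\eta,\bar\eta)$. Only the term $j=m+m'$ contributes.

{\it Step 1: selection of a word.} We expand $\cM^{\star j}$ into words $\cV^\star\hat g_{i_j}\cdots\cV^\star\hat g_{i_1}$. On each side of the scalar product, we need the words with $m'$ letters $1$ and $m$ letters $2$.

By (\ref{eq:rel}), the operator $g_{i'}\cT g_i$ sends functions microlocalised in $\{|y|_\infty\leq\frac1{12}\}$ to functions microlocalised in $\{|y|_\infty<\frac1{16}\}$. We have $|y_A|_\infty,|y_B|_\infty\leq\frac1{20}$. So all the cutoffs $\chi$ can be dropped. By Lemma \ref{lemm:T}, we may then replace $\cV^\star\hat g_i$ by $\cT_i:=\cT g_i$, the operator $\cB$ by multiplication by $b_0:=b^2$, and $\delta_y^\eps$ by
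\[ e_y(\zeta)=(2\pi\eps)^{-n/2}e^{-iy\cdot\zeta/\eps}~. \]
The total error is $O(\eps^\infty)$. Indeed, we use finitely many operator identities modulo $O(\eps^\infty)$, each of them $O(|\log\eps|)$ times. The number of words and the norms of their partial products are bounded by a fixed power of $1/\eps$.

The function $\cT_2v$ is supported in $({\rm supp}\,\phi_2)^n+\Z^n$. For $L$ large, this set does not meet the support of $g_1$. Hence $\cT_1\cT_2=0$, and only one word survives. Modulo $O(\eps^\infty)$, the coefficient is $L^{-\sigma'(m+m')}{\cal I}$, where
\[ {\cal I}=\big\langle b_0\,\cT_2^m\cT_1^{m'}e_{y_B},\ \cT_2^m\cT_1^{m'}e_{y_A}\big\rangle~. \]

{\it Step 2: reduction to a Fourier transform.} For a compactly supported function $w$, a change of variables gives
\[ \langle w\,\cT_iv,\cT_iv'\rangle=\sum_{j,p\in\Z^n}e^{i|p|^2/(2L\eps)}\int w(L\zeta-j)\,e^{ip\cdot\zeta/\eps}\,(g_iv)(\zeta)\,\overline{(g_iv')(\zeta+p/L)}\,d\zeta~. \]
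We use this identity to remove the letters one at a time. The terms with $p=0$ replace the weight $w$ by $g_i^2\sum_jw(L\,\cdot-j)$. For $n=1$, the letters $2$ thus produce the weights
\begin{equation}\label{eq:rec}
b_{q+1}(\zeta)=\sum_jc_j\,b_q(L\zeta-j)~,\qquad0\leq q<m~,
\end{equation}
all supported in $J$. Each letter $1$ then replaces $w$ by $w(L\,\cdot)$. For $n=2$ we get the tensor squares of these weights.

Consider the terms with $p\neq0$. For a letter $1$ they vanish, since the support of $g_1$ has diameter less than $1/L$. For a letter $2$, the functions $g_2v$ and $g_2v'$ have frequencies at most $1/(12\eps)$ in each variable, modulo $O(\eps^\infty)$. The terms of (\ref{eq:rec}) have disjoint supports, so the derivatives of order $N$ of $b_q(L\,\cdot)$ are $O(L^{mN})=O(\eps^{-N/(1+\theta)})$. The factor $e^{ip\cdot\zeta/\eps}$ therefore makes these terms $O(\eps^\infty)$, uniformly in $q$.

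Write $\widehat w(\omega)=\int e^{-2\pi i\omega\zeta}w(\zeta)\,d\zeta$. With our choice of $y_A$ and $\eps$, we have shown that
\begin{equation}\label{eq:I}
|{\cal I}|=(2\pi\eps L^{m'})^{-n}\;|\widehat{b_m}(L^m)|\;|\widehat{b_m}(L^m\lambda)|^{n-1}+O(\eps^\infty)~.
\end{equation}

{\it Step 3: the Cantor set.} From (\ref{eq:rec}) we get
\[ \widehat{b_m}(L^m\lambda)=\widehat{b_0}(\lambda)\prod_{q=0}^{m-1}\Xi(L^q\lambda)~,\qquad\Xi(\omega)=\frac1L\sum_jc_j\,e^{-2\pi ij\omega}~. \]
The function $\widehat{b_0}$ does not vanish on $[0,1]$, because $b_0\geq0$ is supported in $J$.

Since $a<1$, the Poisson formula gives $\Xi(\omega)=\widehat c(L\omega)+O(L^{-\infty})$ for $|\omega|\leq\ha$. As $L\to\infty$, $\widehat c(0)$ tends to $\ha\int b$. For $L\omega\in MJ_0$, stationary phase gives $|\widehat c(L\omega)|=\frac14M^{-1/2}+O(M^{-3/2})$. So there is a constant $c_*>0$, independent of $L$, such that
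\[ \Xi(0)\geq c_*~,\qquad|\Xi(\omega)|\geq c_*M^{-1/2}\quad\mbox{if }L\omega\in MJ_0~. \]
Let ${\cal C}$ be the set of numbers having an expansion in base $L$ whose digits $p$ all satisfy $[p,p+1]\subset MJ_0$. Its dimension tends to $a$ as $L\to\infty$. As $\Xi$ has period $1$, we get, for $\lambda\in{\cal C}$,
\[ |\widehat{b_m}(L^m)|\geq C^{-1}c_*^m~,\qquad|\widehat{b_m}(L^m\lambda)|\geq C^{-1}c_*^mL^{-am/2}~. \]
We have $L^{m'}=O(\eps^{-\theta})$ and $m\leq|\log\eps|/\log L$. By (\ref{eq:I}), if $L$ is large and then $m$ is large, our coefficient has modulus at least
\[ \eps^{\,\sigma'-n+(n-1)a/2+3\theta}~. \]

{\it Step 4: from the coefficient to the sum.} Let $C_0\geq2+4/\sigma'$ be an integer. Assume that $L^{\sigma'/2}\geq4$. Since $\|\cM\|\leq2$, the terms of $\cS_\eta$ with $j>C_0(m+m')$ add up to $O(\eps^{\sigma'-n+2})$. The other terms form a polynomial in $(\eta,\bar\eta)$ of degree at most $N=2C_0(m+m')$. By Lemma \ref{lemm:remez}, on half of ${\mathbb B}$ its modulus is at least $C_1^{-N}$ times that of our coefficient. The constants $C_0$ and $C_1$ do not depend on $L$. So $C_1^{-N}\geq\eps^{\theta/2}$ for $L$ large, and (\ref{eq:S}) follows.
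\end{demo}

\subsection{The suspended model}

Let $d\geq n+1$ and $X=\T^d$, with coordinates $(s,x',y)\in\T\times\T^{d-n-1}\times\T^n$ and dual coordinates $(\xi_0,\xi',\zeta)$. Choose $\psi_1,\dots,\psi_4\in C_o^\infty(]\frac14,\frac34[)$, nonnegative and of integral $1$, with disjoint supports in increasing order. Put $\kappa=\ha\sigma'\log L$ and
\[ K=\xi_0+\sum_{j=1}^3\psi_j(s)\,p_j(y,\zeta)~,\qquad\hat K=\Op(K)+i\eps\big(\psi_4(s)\log\hat g-\kappa\big)~. \]
By Cauchy's formula and the parametrix construction, $\log\hat g$ is a classical \OPD\ on $\T^n$. Its norm and its principal symbol are bounded by $1$.

The semigroup $\Omega_K(t)=\exp(-it\hat K/\eps)$ has norm at most $e^{-(\kappa-\max\psi_4)t}$. It translates $s$ at unit speed and multiplies by $e^{-\kappa t}$. It also applies $\cM$ in the variable $y$ at each crossing of $[\frac14,\frac34]$. In the zone $|s|<\frac14$ we have $\hat K=\eps D_s-i\eps\kappa$.

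\medskip
{\bf The Hamiltonian.} Fix an integer $d_0$ with $0\leq d_0\leq d-n$. It will be the number of non dispersive directions among $(s,x')$. Put $r=1$ if $d_0=d-n$, and $r=2$ otherwise. Let $w(\xi')\geq0$ be smooth and equal to $|\xi'|^2$ at infinity. For $|\xi'|\leq1$, we take it equal to the sum of the squares of the first $\max(d-n-1-d_0,0)$ coordinates. Near $(1,0)$, the function
\[ h^\natural(\xi_0,\xi')=\xi_0^r+w(\xi') \]
is then affine in $d_0$ variables, and a non degenerate quadratic form in the $d-n-d_0$ others.

Let $w_1\geq0$ be a smooth proper function on $\R$ which vanishes on $[-2,2]$. Let $F$ be smooth, even and convex, with $F(K)=|K|^r$ for $|K|\geq\ha$. We put
\[ H_0=F(K)+w(\xi')+\sum_iw_1(\zeta_i)~. \]
This function is proper. We modify it where it exceeds $10$, keeping it above $10$, so that it is the square of the norm of the covector at infinity. We take $I=[0,(1+2\theta)^r]$. Then $\Sigma$ contains the invariant set
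\[ \Gamma=\{|K-1|\leq\theta,\ |\xi'|\leq\theta,\ |\zeta|_\infty\leq1\}~. \]
It is the zero set of a smooth nonnegative first integral of both $H_0$ and $K$.

Let $\cX_1$ be the quantisation of a cutoff supported in $\{|K-1|<2\theta,\ |\xi'|<2\theta,\ |\zeta|_\infty<2\}$ and equal to $1$ near $\{|K-1|\leq\theta,\ |\xi'|\leq\theta,\ |\zeta|_\infty\leq\frac32\}$. We define
\[ k=r(1-2\theta)(\kappa-\max\psi_4)~,\qquad\hat H^\flat=\hat K^r+w(\eps D_{x'})~,\qquad\hat H^\sharp=\Op(H_0)-i\eps k~, \]
\[ \hat H=\hat H^\sharp+\cX_1(\hat H^\flat-\hat H^\sharp)\cX_1~. \]
The principal symbol of $\hat H$ is $H_0$. On the microsupport of $\cX_1$, the imaginary part of the subprincipal symbol of $\hat H^\flat$ is at most $rK^{r-1}(\psi_4-\kappa)\leq-k$. Hence $h_1\leq-k$ everywhere, and G{\aa}rding's inequality gives the required bound on $\Omega(t)$. Where $\cX_1\equiv1$ and $|s|<\frac14$, the operator $\hat H$ is microlocally the Fourier multiplier
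\[ \hat H^\natural=(\eps D_s-i\eps\kappa)^r+w(\eps D_{x'})~. \]

{\bf The Liapounov exponent.} Along the flow of $K$, the variable $s$ moves at unit speed, $K$ is conserved, and $(y,\zeta)$ follows a Hamiltonian of period $1$. The period map is the product of the time one maps of $p_1$, $p_2$ and $p_3$. Its differential and the inverse of its differential have norm at most $C_2L$, with $C_2$ independent of $L$.

The three terms of $H_0$ Poisson commute, and the flows of the last two have differentials of linear growth. On $\Sigma$ we have $|F'(K)|\leq r(1+2\theta)$. So $\Lambda=r(1+2\theta)\log(C_2L)+1$ is a Liapounov exponent for $I$, and
\begin{equation}\label{eq:ratio}
\lim_{L\to\infty}\frac{2k}\Lambda=\sigma'\,\frac{1-2\theta}{1+2\theta}~.
\end{equation}

{\bf The source.} We take $l=l_0(s,\xi_0,\xi')\,\chi(y)b(\zeta)\,l_1(\omega)$. The cutoff $l_0$ is supported in $\{|s|<\frac18,\ |\xi_0-1|<\theta,\ |\xi'|<\theta\}$ and is equal to $1$ at $(0,1,0)$. The function $l_1$ has its Fourier transform in $C_o^\infty$ and does not vanish on $-I$. Then
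\[ \cL=\Big(\int\psi_0(u)\,e^{iu\hat H}du\Big)\big(\Op(l_0)^2\otimes\cB\big)~, \]
where $\psi_0\in C_o^\infty$ is the inverse Fourier transform of $|l_1|^2$. For bounded $u$, the operator $e^{iu\hat H}$ does not move microsupports, so we can replace $\hat H$ by $\hat H^\natural$ in this formula. Thus $\cL\equiv\Op(q)\otimes\cB$. Here $q(s,\xi_0,\xi')$ is a classical symbol, supported in the support of $l_0$, with principal part $|l_1(-h^\natural)|^2l_0^2$.

\subsection{Computation of the correlation}

\begin{lemm}\label{lemm:factor}
Let $\tau>0$ be small, $|s_B|<\frac1{10}$ and $y_A\neq y_B$. Suppose that
\[ (s_A,x'_A)=(s_B,x'_B)+\tau\nabla h^\natural(\xi^*)~, \]
with $\xi^*$ in a small neighbourhood of $(1,0)$. For each $\eta\in{\mathbb B}$,
\[ C_{A,B}(\tau)=Z(\eps)\,\cS_\eta(\eps)+O(\eps^\infty)~,\qquad|Z(\eps)|\geq C^{-1}\eps^{-(d-n+d_0)/2}~. \]
The factor $Z$ and the smallness conditions do not depend on $\eta$.
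\end{lemm}

\begin{demo}
We first show that $\Pi$ can be computed with $\hat K$ instead of $\hat H$. Put $q'=q/(r\xi_0^{r-1})$, $\cL'=\Op(q')\otimes\cB$ and
\[ \Pi'=\int_0^\infty\Omega_K(t)\,\cL'\,\Omega_K(t)^\star\,dt~. \]
Then $\frac i\eps(\hat K\Pi'-\Pi'\hat K^\star)=\cL'$, and $\Pi'$ commutes with $D_{x'}$. If $r=2$, we deduce that
\[ \frac i\eps\big(\hat K^2\Pi'-\Pi'\hat K^{\star2}\big)=\hat K\cL'+\cL'\hat K^\star\equiv\Op(2\xi_0q')\otimes\cB~. \]
So in both cases $\frac i\eps(\hat H^\flat\Pi'-\Pi'\hat H^{\flat\star})\equiv\cL$.

Let $\cX_0\in\Pc$ be microlocally equal to $1$ near $\Gamma$, with microsupport in the set where $\cX_1\equiv1$, and put $\Pi''=\cX_0\Pi'\cX_0$. By Lemma \ref{lemm:loc}, $\Pi'$ is microlocalised in $\Gamma$ on both sides. Hence $\|\Pi'-\Pi''\|=O(\eps^\infty)$ and $\frac i\eps(\hat H\Pi''-\Pi''\hat H^\star)\equiv\cL$. Integrating the derivative of $\Omega(t)\Pi''\Omega(t)^\star$ over $t\geq0$, we get $\Pi\equiv\Pi''$.

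We may therefore compute $C_{A,B}(\tau)$ as $\langle\Pi'\delta_B^\eps,\Omega(\tau)^\star\delta_A^\eps\rangle$. Here the Dirac masses are cut off in frequency, by $\chi_*(\zeta)$ and by a cutoff to a small neighbourhood of $\{|\xi_0-1|\leq\theta,\ |\xi'|\leq\theta\}$. For $\tau$ small, both states are localised in $|s|<\frac15$, and $\Omega(\tau)$ may be replaced by $\exp(-i\tau\hat H^\natural/\eps)$.

Between such states, the only times which contribute to $\Pi'$ are the times $j+t$ with $j\geq0$ an integer and $|t|<\frac25$. For $j\geq1$ they give, modulo $O(\eps^\infty)$ after summation over $j$,
\[ L^{-\sigma'j}\,\Op(q'')\otimes\cM^j\cB\cM^{\star j}~,\qquad q''=\int_{-1/2}^{1/2}e^{-2\kappa t}q'(s-t,\xi_0,\xi')\,dt~. \]
The term $j=0$ contains the factor $\langle\cB\delta_{y_B}^\eps,\delta^\eps_{y_A}\rangle=O(\eps^\infty)$. This proves the formula, where $Z$ is the kernel of $\exp(-i\tau\hat H^\natural/\eps)\Op(q'')$ at the points $(s_A,x'_A)$ and $(s_B,x'_B)$. Writing $\xi=(\xi_0,\xi')$, we have
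\[ Z=(2\pi\eps)^{n-d}\int e^{i\tau(\nabla h^\natural(\xi^*)\cdot\xi-h^\natural(\xi))/\eps}\;\tilde q(\xi,\eps)\,d\xi+O(\eps^\infty)~. \]
The symbol $\tilde q$ is classical. Its principal part is nonnegative, and it is positive near $(1,0)$. The phase does not depend on $d_0$ of the variables. In the other variables it has a single critical point, given by $\xi^*$, which is non degenerate. Stationary phase gives the lower bound.
\end{demo}

\subsection{End of the proof of Theorem \ref{theo:lower}}

Put
\[ \sigma_0=\ha\big(n+d_0-(n-1)a\big)~. \]
\begin{itemize}
\item In the first case we take $n=1$, $d_0=0$ and $a=\ha$. Then $\sigma_0=\ha>\sigma-\beta$.
\item In the second case we take $n=2$. The number $2\sigma_0=2+d_0-a$ can be any non integer in $]1,d[$. We choose it so that $\sigma_0>\sigma-\beta$ and $d+1-2\sigma_0>\alpha$.
\end{itemize}
Choose $\sigma'$ with $\sigma<\sigma'<\sigma_0+\beta$. Then choose $\theta$ so small that
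\[ \sigma'-\sigma_0+4\theta<\beta~,\qquad\sigma'\,\frac{1-2\theta}{1+2\theta}>\sigma~, \]
and, in the second case, $d+1-2\sigma_0-\theta>\alpha$. Finally take $L$ large. By (\ref{eq:ratio}), $2k/\Lambda>\sigma$. We may lower the bound $k$, without changing the operator, to get equality.

We parametrise the triples $(A,B,\tau)$ of Proposition \ref{prop:S} and Lemma \ref{lemm:factor} by $B$, $\tau$, $z$, the $d-n-d_0$ dispersive components of $\xi^*$ and, if $n=2$, $\lambda\in{\cal C}$. This space of parameters carries a probability measure, namely the product of normalised Lebesgue measures and of the natural measure on ${\cal C}$.

We have $|y_A-y_B|\geq\frac1{80}$, and the speed of the rays of $\Sigma$ is bounded. If the interval in which $\tau$ varies is small enough, no ray of $\Sigma$ goes from $B$ to $A$ in time $\tau$. All our triples are then generic, and $R_\eps(A)=\eps^{d/2}|C_{A,B}(\tau)|$.

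Consider the pairs formed by a point $\eta\in{\mathbb B}$ and a triple. By Proposition \ref{prop:S} and Fatou's lemma, those for which (\ref{eq:S}) holds for infinitely many $m$ have probability at least $\ha$. By Fubini's theorem, we can fix $\eta$ so that this happens for a set of triples of positive probability. The model is now fixed. For these triples, Lemma \ref{lemm:factor} gives
\[ R_{\eps_m}(A)\geq C^{-1}\eps_m^{\,\sigma'-\sigma_0+4\theta} \]
for infinitely many $m$. Hence $\limsup_{\eps\to0}\eps^{-\beta}R_\eps(A)=+\infty$.

In the first case our probability is absolutely continuous in $(A,B,\tau)$, and the proof is complete. In the second case we use Fubini's theorem again. For a set of pairs $(B,\tau)$ of positive measure, $E_\beta(B,\tau)$ has positive measure in the remaining parameters, and $A$ is a bi-Lipschitz function of these parameters. By the mass distribution principle,
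\[ \dim E_\beta(B,\tau)\geq(d-2-d_0)+1+\dim{\cal C}>d+1-2\sigma_0-\theta>\alpha~. \]
\hfill$\square$

\section{Appendix A: pseudodifferential operators}
{\small\it We fix the notation, state the form of the Egorov Theorem which we use, and prove a localisation lemma. A general reference is \cite{Zw}.}

\medskip
We use the usual semiclassical symbol classes and the Weyl quantisation $\Op$. A symbol is {\it classical} if it has an expansion in integer powers of $\eps$. The class $\Pc$ consists of the classical \OPD's with compact microsupport. An operator is {\it negligible} if its kernel is $O(\eps^\infty)$ in $C^\infty(X\times X)$, and $\equiv$ denotes equality modulo negligible operators.

For $0\leq\nu<\ha$, $S_\nu$ is the class of symbols supported in a fixed compact set which satisfy $|\pa^pb|\leq C_p\eps^{-\nu|p|}$, and $\Psi_\nu$ is the corresponding class of operators. These operators are uniformly bounded on $L^2$, and $[\Psi_\nu,\Psi_\nu]\subset\eps^{1-2\nu}\Psi_\nu$.

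The next theorem is due to Bouzouina and Robert \cite{BR}. For manifolds see \cite{AN}, and for the attenuation term see \cite[Appendix C]{CdV}.

\begin{theo}\label{theo:egorov}
Let $\hat H$ be as in Section \ref{ss:ass}, except that we only require $h_1\leq0$ and $\|\Omega(t)\|\leq1$. Suppose that some number smaller than $\Lambda$ is a Liapounov exponent for $I'$. Let $Q\in\Pc$ have principal symbol $q$ and microsupport in $H_0^{-1}(I')$, and let $0<\nu<\ha$. For $0\leq t\leq\nu\TE$, the symbol
\[ q_t=\exp\Big(2\int_{-t}^0h_1\circ\Phi_s\,ds\Big)\,q\circ\Phi_{-t} \]
is bounded in $S_\nu$, and $\Omega(t)Q\,\Omega(t)^\star-\Op(q_t)$ is bounded in $\eps^{1-2\nu}\Psi_\nu$. If $\hat H$ is self-adjoint, the same holds for $|t|\leq\nu\TE$.
\end{theo}

\begin{lemm}\label{lemm:loc}
Let $\hat H$ be as in Section \ref{ss:ass}, and let $k'<k$. Let $\Gamma=\{p=0\}$ be compact, where $p\geq0$ is smooth and $\{H_0,p\}=0$ near $\Gamma$ (for instance $\Gamma=\Sigma$). Let $Q\in\Pc$ have its microsupport in $\Gamma$.
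\begin{enumerate}
\item If the microsupport of $Q'$ does not meet $\Gamma$, then $e^{k't}Q'\Omega(t)Q$ is negligible, uniformly for $t\geq0$.
\item If $\hat H'$ satisfies the same assumptions and agrees with $\hat H$ microlocally near $\Gamma$, then $e^{k't}(\Omega(t)-\Omega'(t))Q$ is negligible, uniformly for $t\geq0$.
\end{enumerate}
For $Q'$ of degree $0$, the bound $\|Q'\Omega(t)Q\|=O(\eps^\infty e^{-k't})$ does not require ellipticity. In particular it applies to $\Omega_K$, with $k'<\kappa-\max\psi_4$.
\end{lemm}

\begin{demo}
Let $Q'$ be of degree $0$ and let $k'<k''<k$. Choose a cutoff $\chi$ which is a function of $p$ near $\Gamma$, is equal to $1$ near $\Gamma$, and is supported in a small neighbourhood of $\Gamma$. Put $T=1-\Op(\chi)$. Then $Q'\equiv Q'T$ and $TQ\equiv0$. Also $[\hat H,T]=\eps^2Q''$, where $Q''\in\Pc$ has its microsupport away from $\Gamma$. Duhamel's formula reads
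\[ T\Omega(t)Q=\Omega(t)TQ+i\eps\int_0^t\Omega(t-s)\,Q''\Omega(s)Q\,ds~. \]
By induction on $N$, we get $\|Q'\Omega(t)Q\|\leq C_N\eps^N(1+t)^Ne^{-k''t}$ for every such $Q'$.

The powers of the elliptic operator $\hat H$ commute with $\Omega(t)$. So $\Omega(t)$ is $O(e^{-k''t})$ on every semiclassical Sobolev space, and interpolation gives the first assertion. The second follows from the first and from the formula
\[ (\Omega(t)-\Omega'(t))Q=-\frac i\eps\int_0^t\Omega'(t-s)(\hat H-\hat H')\,\Omega(s)Q\,ds~. \]
\end{demo}

\section{Appendix B: small values of polynomials}

The Remez inequality of Brudnyi and Ganzburg \cite{BG} is the following. Let ${\cal P}$ be a real polynomial of degree at most $N$, let ${\cal K}\subset\R^p$ be a convex body, and let $E\subset{\cal K}$ have positive measure. Then
\[ \sup_{\cal K}|{\cal P}|\leq\Big(\frac{4p\,|{\cal K}|}{|E|}\Big)^N\sup_E|{\cal P}|~. \]
It extends to complex valued polynomials, by applying it to $\Re(e^{i\phi}{\cal P})$.

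\begin{lemm}\label{lemm:remez}
There is an absolute constant $C_1$ with the following property. If ${\cal P}(\eta,\bar\eta)$ is a polynomial on $\C^3$ of degree at most $N$, with $N\geq1$, and $c$ is any of its coefficients, then $|{\cal P}|\geq C_1^{-N}|c|$ on at least half of the ball ${\mathbb B}$.
\end{lemm}

\begin{demo}
Let ${\cal K}=[-2,2]^6$, which contains ${\mathbb B}$. In one variable, the coefficients of a polynomial of degree $N$ are bounded by $C^N$ times its supremum on $[-1,1]$, as one sees by expanding it in Chebyshev polynomials. We apply this in each real variable and then pass to the variables $(\eta,\bar\eta)$. This gives $|c|\leq C^N\sup_{\cal K}|{\cal P}|$, with a larger $C$.

If the set $E\subset{\mathbb B}$ where $|{\cal P}|<C_1^{-N}|c|$ had more than half of the volume of ${\mathbb B}$, the Remez inequality would give $C_1\leq48\,C\,|{\cal K}|/|{\mathbb B}|$. We take $C_1$ larger than this number.
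\end{demo}

\end{document}
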